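\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\gh}{\mathcal{H}}
\newcommand{\gr}{\mathcal{R}}
\newcommand{\gl}{\mathcal{L}}
\newcommand{\gd}{\mathcal{D}}
\newcommand{\gj}{\mathcal{J}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Rewriting Systems for Regular Semigroups]{A Direct Construction of Finite Complete \\ Rewriting Systems for Regular Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gray and Malheiro showed that a regular semigroup with finitely many left and right ideals has a finite complete rewriting system whenever all of its maximal subgroups have one. We give a short direct proof. One system, with two families of rules, is written down for the whole semigroup, and it is shown to terminate by a pigeonhole argument. The only structure theory required is Green's Lemma and the basic properties of Green's relations.
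\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of \cite{GM11}. That theorem concerns \emph{regular} semigroups, those in which $s\in sSs$ for every element $s$. When such a semigroup has only finitely many left and right ideals, it is a union of finitely many translates of its maximal subgroups, and one expects it to inherit their finiteness properties. Ru\v{s}kuc \cite{Rus99} confirmed this for finite presentability, and asked in \cite[Remark and Open Problem 4.5]{Rus99} about finite complete rewriting systems. The completely simple case was settled by Malheiro \cite{Mal08}, and the general case by Gray and Malheiro:

\begin{thm}[{\cite[Theorem 1]{GM11}}]\label{main}
Suppose that a regular semigroup $S$ has only finitely many left ideals and finitely many right ideals, and that each of its maximal subgroups admits a finite complete rewriting system. Then $S$ admits a finite complete rewriting system.
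\end{thm}

The proof in \cite{GM11} is an induction on the number of $\gj$-classes, and rests on two further theorems. One treats completely $0$-simple semigroups, starting from a presentation of Howie and Ru\v{s}kuc \cite{HR94}. The other treats ideal extensions. Each has its own rewriting system, proved noetherian by a lexicographic order involving multisets. A third termination argument turns the zero into a generator, and a theorem of Pride and Wang removes an adjoined zero to start the induction. Related results for Rees matrix semigroups were obtained by Ara\'ujo and Malheiro \cite{AM11}. We know of no other proof of Theorem~\ref{main}.

Our proof uses none of these results. We give each generator of a maximal subgroup two labels, a row and a column of its $\gj$-class. A word in the labelled generators then falls into \emph{blocks}, each of which spells a word in the generators of one group. There are two kinds of rule: inside a block we use the rules of the group, and where two blocks meet we replace the two adjacent letters by the normal form of their product. This system is easy to analyse because no rule cuts a block in the middle. In the highest $\gj$-class involved, a block can only be reduced, lose an end letter, or merge with a neighbour, and these things cannot go on for ever. The completely simple and completely $0$-simple cases need no separate treatment. We do not reprove the general theorem of \cite{GM11} on ideal extensions.

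Several ingredients are borrowed. Generators indexed by triples are familiar from presentations of Rees matrix semigroups; see Ay{\i}k and Ru\v{s}kuc \cite{AR99}. Rules that push a product of two letters down into an ideal, and the idea of following the factors of a word that lie outside the ideal, come from \cite[Section 3]{GM11}. Lemma~\ref{trim} is a form of the standard fact that a noetherian rewriting relation stays well-founded when passage to subterms is allowed. Lemma~\ref{coords} is the classical coordinatisation behind the Rees Theorem \cite[Section 3.2]{How95}. Our contribution is the uniform system and its termination proof.

Section~\ref{sec_prelims} fixes the terminology of rewriting, and Section~\ref{sec_coords} introduces coordinates in a $\gj$-class. In Section~\ref{sec_system} we construct the rewriting system and prove Theorem~\ref{main}.

\section{Preliminaries}\label{sec_prelims}

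Our reference for string rewriting is \cite{BO93}. We write $A^+$ for the set of non-empty words over an alphabet $A$, and $\equiv$ for equality of words. A \emph{rewriting system} on $A$ is a set $U$ of rules $u\to v$ with $u,v\in A^+$. A \emph{reduction step} replaces a factor $u$ of a word by $v$, for some rule $u\to v$, and a word to which no step applies is \emph{irreducible}. The presentation $\langle A\mid U\rangle$ defines the quotient of $A^+$ by the congruence that $U$ generates. It is \emph{finite} if $A$ and $U$ are finite, \emph{noetherian} if there is no infinite sequence of reduction steps, and \emph{confluent} if any two descendants of a word have a common descendant. It is \emph{complete} if it is noetherian and confluent. In that case each element of the semigroup is represented by exactly one irreducible word.

Thus, as in \cite{GM11}, presentations are semigroup presentations. If a group is given instead by a finite complete monoid presentation, it can be converted as follows. Add a letter $z$, put $z$ in place of each empty right-hand side, and add the rules $za\to a$ and $az\to a$ for every letter $a$, including $z$. The added rules shorten words, and erasing $z$ turns them into equalities while turning every other step into a step of the original system. So the new system is noetherian. Its irreducible words are $z$ and the old non-empty irreducible words, so it is complete and defines the same group.

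We need one simple fact about noetherian systems.

\begin{lem}\label{trim}
Let $U$ be a noetherian rewriting system on $A$. There is no infinite sequence of words in $A^+$ in which each term is obtained from the previous one either by a reduction step or by deleting the first or last letter.
\end{lem}

\begin{proof}
Given such a sequence, leave the deleted letters in place instead of removing them. Each deletion now does nothing, and each reduction step is still a reduction step. Hence there are only finitely many reduction steps. After the last of them the original words get shorter for ever, which is absurd.
\end{proof}

\section{Coordinates for $\gj$-classes}\label{sec_coords}

From now on $S$ is as in Theorem~\ref{main}. In particular it has finitely many $\gr$-, $\gl$- and $\gj$-classes. We refer to \cite[Chapter 2]{How95} for Green's relations, and write $R_s$ and $L_s$ for the $\gr$- and $\gl$-classes of $s$. Green's Lemma \cite[Lemmas 2.2.1 and 2.2.2]{How95} says that if $st\mathrel{\gr}s$, then right multiplication by $t$ is a bijection $L_s\to L_{st}$ that keeps each element in its $\gr$-class. Dually, if $ts\mathrel{\gl}s$, then left multiplication by $t$ is a bijection $R_s\to R_{ts}$ that keeps each element in its $\gl$-class.

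\begin{lem}\label{coords}
Each $\gj$-class $J$ of $S$ contains a maximal subgroup $G$, with identity $e$ say, and finite subsets $P$ and $Q$ with $e\in P\cap Q$, such that:
\begin{enumerate}[(i)]
\item the map $(p,g,q)\mapsto pgq$ is a bijection $P\times G\times Q\to J$;
\item if $(p,g,q),(p',g',q')\in P\times G\times Q$ and the product $(pgq)(p'g'q')$ lies in $J$, then it equals $phq'$ for some $h\in G$.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that
\begin{equation}\label{stable}
st\mathrel{\gj}s\ \Rightarrow\ st\mathrel{\gr}s,
\qquad
st\mathrel{\gj}t\ \Rightarrow\ st\mathrel{\gl}t .
\end{equation}
Suppose that $s=ustv$ with $u,v\in S^1$, and put $r=tv$, so that $s=u^nsr^n$ for all $n\geq1$. The right ideals $r^nS^1$ cannot decrease for ever, so $r^n=r^{n+1}z$ for some $n\geq 1$ and $z\in S^1$. Then $s=u^nsr^nrz=srz\in stS^1$. This gives the first implication, and the second is dual.

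If $s,t\in J$ and $t=usv$ with $u,v\in S^1$, then $us\in J$, and so $s\mathrel{\gl}us\mathrel{\gr}t$ by \eqref{stable}. Thus $J$ is a $\gd$-class. By regularity it contains an idempotent $e$. Let $G=R_e\cap L_e$ be the maximal subgroup at $e$. Choose $P\subseteq L_e$ with one element from each $\gr$-class in $J$, and $Q\subseteq R_e$ with one element from each $\gl$-class in $J$, taking $e$ as a representative in both cases. These sets are finite, and the sets $R_p\cap L_q$ ($p\in P$, $q\in Q$) partition $J$.

Since $pe=p$ and $eq=q$, Green's Lemma gives bijections
\[
G\longrightarrow R_p\cap L_e\longrightarrow R_p\cap L_q,
\qquad g\mapsto pg\mapsto pgq .
\]
This proves (i). The product in (ii) lies in $R_p\cap L_{q'}$ by \eqref{stable}, and (ii) follows.
\end{proof}

\section{Complete rewriting systems for regular semigroups}\label{sec_system}

List the $\gj$-classes of $S$ as $J_1,\dots,J_m$, in an order extending their natural partial order. Then
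\begin{equation}\label{down}
J_kJ_l\subseteq J_1\cup\dots\cup J_{\min(k,l)} .
\end{equation}
For each $J_k$ take $G_k,e_k,P_k,Q_k$ as in Lemma~\ref{coords}, and fix a finite complete presentation $\langle A_k\mid U_k\rangle$ for $G_k$. Write $\overline{w}$ for the element of $G_k$ represented by $w\in A_k^+$.

Our alphabet is the disjoint union
\[
X=\bigcup_{k=1}^m P_k\times A_k\times Q_k .
\]
A letter $(p,a,q)\in P_k\times A_k\times Q_k$ has \emph{level} $k$, \emph{left label} $p$ and \emph{right label} $q$. Let $\phi\colon X^+\to S$ be the homomorphism sending it to $p\,\overline{a}\,q\in J_k$. For $p\in P_k$, $q\in Q_k$ and $w\equiv a_1\cdots a_n\in A_k^+$, put
\[
[p,w,q]\equiv(p,a_1,e_k)(e_k,a_2,e_k)\cdots(e_k,a_n,q),
\]
read as $(p,a_1,q)$ when $n=1$. We call $w$ the \emph{core} of this word. Since $e_k$ is the identity of $G_k$, we have $\phi([p,w,q])=p\,\overline{w}\,q$. By Lemma~\ref{coords}(i), each $s\in J_k$ is therefore the image of exactly one word $[p,w,q]$ of level $k$ whose core is $U_k$-irreducible. Denote this word by $N(s)$.

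A two-letter word $xy$ over $X$ is a \emph{break} unless, for some $k$, the right label of $x$ and the left label of $y$ are both $e_k$. The words in $X^+$ that contain no break are precisely the words $[p,w,q]$. Cutting an arbitrary word in the middle of each of its breaks thus factorises it into words of this form, which we call its \emph{blocks}.

Let $V$ be the rewriting system on $X$ with rules
\begin{align}
[p,u,q]&\to[p,v,q] && (1\leq k\leq m,\ (u\to v)\in U_k,\ p\in P_k,\ q\in Q_k),\label{inner}\\
xy&\to N(\phi(xy)) && (xy \text{ a break}).\label{outer}
\end{align}
It is finite, and the two sides of each rule have the same image under $\phi$.

\begin{lem}\label{irreducible}
If $W\in X^+$ is $V$-irreducible, then $W\equiv N(\phi(W))$.
\end{lem}

\begin{proof}
No rule \eqref{outer} applies, so $W$ has no break and $W\equiv[p,w,q]$, of level $k$ say. Any factor $u$ of $w$ is the core of a factor $[p',u,q']$ of $W$. As no rule \eqref{inner} applies, $w$ is $U_k$-irreducible.
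\end{proof}

\begin{lem}\label{noetherian}
The system $V$ is noetherian.
\end{lem}

\begin{proof}
Define the level of a reduction step to be the highest level of a letter on the left-hand side of the rule used. By \eqref{down}, no letter on the right-hand side has a higher level.

Suppose that there is an infinite sequence of steps, and let $k$ be the highest level that occurs infinitely often among them. After discarding an initial segment, we may assume that every step has level at most $k$. For each word of the sequence, list from left to right the cores of its blocks of level $k$. A step of level less than $k$ replaces one non-empty string of letters of level less than $k$ by another, so it leaves the list unchanged. A step of level $k$ is of one of three kinds.

\begin{enumerate}[(a)]
\item \emph{It uses a rule \eqref{inner}.} The left-hand side has no break, so it lies inside one block. The two outermost labels are preserved, so no break is created or destroyed. The effect on the list is to apply a $U_k$-reduction step to one core.

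\item \emph{It uses a rule \eqref{outer} with $\phi(xy)\notin J_k$.} Here $x$ ends one block and $y$ begins the next, and at least one of these blocks has level $k$. The two letters are replaced by a non-empty string of letters of level less than $k$. The effect on the list is that one or two cores lose an end letter, any core that becomes empty being dropped.

\item \emph{It uses a rule \eqref{outer} with $\phi(xy)\in J_k$.} By \eqref{down} both letters have level $k$, say $x=(p,a,q)$ and $y=(p',b,q')$. By Lemma~\ref{coords}(ii) the right-hand side has the form $[p,w,q']$. It has no break, and it has the same outermost labels as $xy$. So the two blocks that met at $xy$ merge into one, the other blocks are unchanged, and the list gets shorter.
\end{enumerate}

The list never gets longer. After discarding another initial segment, we may therefore assume that its length is constant. Then (c) does not occur and no core is dropped, so the entries keep their positions. Each of the infinitely many steps of level $k$ acts on at least one entry, and each action is a $U_k$-reduction step or the deletion of an end letter. Some position in the list is acted on infinitely often, and this contradicts Lemma~\ref{trim}.
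\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Reduction preserves images under $\phi$, so Lemmas~\ref{irreducible} and~\ref{noetherian} show that every $W\in X^+$ reduces to $N(\phi(W))$. Any two words with the same image thus have a common descendant. Hence $V$ is confluent, and the congruence it generates is the kernel of $\phi$. Finally, $\phi$ is onto because $\phi(N(s))=s$. So $\langle X\mid V\rangle$ is a finite complete presentation for $S$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AM11}
J.~Ara\'ujo and A.~Malheiro.
On finite complete presentations and exact decompositions of semigroups.
\emph{Comm. Algebra}, 39(10), 2011. doi:10.1080/00927872.2010.514314.

\bibitem{AR99}
H.~Ay{\i}k and N.~Ru\v{s}kuc.
Generators and relations of Rees matrix semigroups.
\emph{Proc. Edinburgh Math. Soc.}, 42(3):481--495, 1999.

\bibitem{BO93}
R.~V. Book and F.~Otto.
\emph{String-Rewriting Systems}.
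Springer-Verlag, New York, 1993.

\bibitem{GM11}
R.~Gray and A.~Malheiro.
Finite complete rewriting systems for regular semigroups.
\emph{Theoret. Comput. Sci.}, 412(8--10):654--661, 2011. Numbering as in arXiv:1005.2972.

\bibitem{How95}
J.~M. Howie.
\emph{Fundamentals of Semigroup Theory}.
Oxford University Press, 1995.

\bibitem{HR94}
J.~M. Howie and N.~Ru\v{s}kuc.
Constructions and presentations for monoids.
\emph{Comm. Algebra}, 22(15):6209--6224, 1994.

\bibitem{Mal08}
A.~Malheiro.
On finite semigroup cross-sections and complete rewriting systems.
In \emph{International Conference on Theoretical and Mathematical Foundations of Computer Science (TMFCS-08)}, pages 59--63, 2008.

\bibitem{Rus99}
N.~Ru\v{s}kuc.
Presentations for subgroups of monoids.
\emph{J. Algebra}, 220(1):365--380, 1999.

\end{thebibliography}

\end{document}
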